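\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\mathcal G}

\title{Once-reinforced random walk on groups of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Once-reinforced random walk (ORRW) prefers, by a factor $a>1$, the edges it has already crossed. We show that for every $a>1$ close enough to $1$ there is a Cayley graph of a group containing $\Z$ with finite index on which ORRW is transient. Thus reinforcement can destroy the recurrence of a Cayley graph. The drift responsible for this is of second order in $a-1$, and comes from the order in which pairs of edges are first crossed. The same method shows that ORRW on the strip of width $m$ is recurrent when $a-1\le c/\sqrt{m\log m}$, improving Sellke's bound, which is of order $1/m$.
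\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Once-reinforced random walk (ORRW) was introduced by Davis~\cite{Davis}. It is defined on a connected graph of bounded degree by a parameter $a\ge1$. An edge has weight $1$ until the walker crosses it, and weight $a$ from then on. At each step the walker picks an edge at her position with probability proportional to its weight. The walk is \emph{recurrent} if a.s.\ it visits every vertex infinitely often, and \emph{transient} if a.s.\ it visits every vertex finitely often.

Reinforcement draws the walker back to her trace, so one expects it to favor recurrence. This is true on trees: a recurrent tree stays recurrent~\cite{ABGK}, and in general there is a single critical parameter, given by the branching-ruin number~\cite{CKS}. Much less is known in the presence of cycles. Sellke~\cite{Sellke} proved recurrence on $\Z\times\{1,2\}$ for all $a$, and on $\Z\times\{1,\dots,m\}$ for $a-1<1/(m-2)$. Following Vervoort~\cite{Vervoort}, Kious, Schapira and Singh~\cite{KSS} proved recurrence on the cylinder $\Z\times\Gamma$, for any finite connected graph $\Gamma$, when $a-1\ge C|\Gamma|^{40}$. Sidoravicius conjectured that ORRW on $\Z^2$ is recurrent for all $a$. See~\cite{EK,BP} for recent progress on $\Z^d$.

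The recurrent Cayley graphs are those of groups that contain $\{0\}$, $\Z$ or $\Z^2$ with finite index. The problems above therefore lead to a general question.

\begin{quote}
\emph{Is ORRW recurrent on every recurrent Cayley graph?}
\end{quote}

For linear reinforcement the answer is positive~\cite{Poudevigne}. Recurrence is also preserved when the weights increase according to a schedule fixed in advance~\cite{LP,Moumeni}. The closest result in the other direction is due to Amir, Benjamini, Gurel-Gurevich and Kozma~\cite{ABGK}. They made a walk on $\Z^2$ transient by raising the weight of the edge to the right of the walker, so that a direction is built into their rule. The rule of ORRW has no preferred direction. Nevertheless, we show that the answer to the question is negative.

Our examples are lamplighter graphs with finitely many lamps.

\begin{definition}\label{def:graph}
Let $k\ge3$ and $M\ge2$. The vertices of $G_{k,M}$ are the pairs $(\om,n)$ with $\om\in(\Z/M)^{\Z/k}$ and $n\in\Z$. We call $\om(n\bmod k)$ \emph{lamp $n$}. Whenever $\om$ and $\om'$ agree outside lamp $n$, we join
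\begin{itemize}
\item $(\om,n-1)$ to $(\om',n)$, and
\item $(\om,n)$ to $(\om',n)$, provided that $\om\ne\om'$.
\end{itemize}
\end{definition}

The group $(\Z/M)^{\Z/k}\rtimes\Z$, in which $\Z$ rotates the lamps, acts on $G_{k,M}$ by automorphisms and is simply transitive on the vertices. Hence $G_{k,M}$ is a Cayley graph of this group. It has degree $3M-1$ and linear growth, and simple random walk on it is recurrent.

\subsection{Our results}\label{subsec:results}

\begin{thm}[Transience on a recurrent Cayley graph]\label{thm:main}
Fix $k\ge15$. There are $c,C>0$, depending only on $k$, such that the following holds for all $M\ge C$.
\begin{enumerate}
\item If $0\le a-1\le cM^{-(k+1)/2}$, then ORRW on $G_{k,M}$ is recurrent.
\item If $CM^{-(k-4)/2}\le a-1\le cM^{-5}$, then ORRW on $G_{k,M}$ is transient.
\end{enumerate}
\end{thm}

So on these graphs, increasing the reinforcement turns recurrence into transience, which is the opposite of what happens on trees. Taking $k=16$ and $M=\lceil(a-1)^{-2/11}\rceil$ gives the following.

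\begin{corollary}\label{cor:main}
There is $a_0>1$ such that for every $a\in(1,a_0)$, ORRW with parameter $a$ is transient on some Cayley graph of linear growth.
\end{corollary}

The argument for the first item of Theorem~\ref{thm:main} also applies to cylinders.

\begin{thm}[Recurrence on cylinders]\label{thm:cyl}
There is an absolute constant $c>0$ with the following property. Let $\Gamma$ be a connected graph with $m\ge2$ vertices and maximal degree $D$. If
\[
0\le a-1\le c\,\big(m\sqrt D\,\log m\big)^{-1/2},
\]
then ORRW on $\Z\times\Gamma$ is recurrent.
\end{thm}

Since $D<m$, this range is larger than Sellke's for every large $\Gamma$.

\begin{rem}
We do not settle the conjecture for $\Z^2$, nor the problem of recurrence on cylinders for all $a$. Those graphs have reflections, and our example uses the fact that $G_{k,M}$ looks different from its two ends. Our proof of transience also requires $a$ to be close to $1$.
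\end{rem}

Our argument has a parallel in the work of Kozma, Orenshtein and Shinkar~\cite{KOS} on excited random walk with periodic cookies. They considered cookies with zero average drift and examined the Kesten--Kozlov--Spitzer process~\cite{KKS}, that is, the local time viewed as a process in space. This process behaves like a squared Bessel process, and the walk is transient when a parameter $\theta$ exceeds $1$. The parameter is found by solving a finite linear system for the hidden state of a site. It depends on the order of the cookies, and it can be large even though their average vanishes.

For ORRW the hidden state is the set of crossed edges. The local time is no longer a Markov chain in space, but it still has a drift, and a parameter $\theta$ can be read from it. We compare $\theta$ with $1$ by a first moment argument, as Zerner~\cite{Zerner05} did for positive cookies.

Let $w$ be the number of edges between two consecutive levels. A priori $\theta$ could be as large as $(a-1)w$. Homogeneity removes this term, and leaves
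\[
\theta=O(a-1)+(a-1)^2\cdot(\text{a sum over pairs of edges})+O\big((a-1)^3w\big).
\]
Bounding the middle term gives our recurrence results. For transience we must show that it does not vanish. This is delicate, because its first few orders in $1/M$ cancel. The steps are as follows.
\begin{enumerate}
\item Express $\theta$ in terms of pairs of edges.
\item For each pair, write a linear system describing which edge is crossed first, and in which direction.
\item Use transitivity to remove all pairs except the adjacent ones.
\item Show that the adjacent pairs contribute at least $cwM^{-5}$ to the sum.
\end{enumerate}

\subsection{Structure of the paper}

In \S\ref{sec:theta} we define $\theta$ and give criteria for recurrence and transience. Theorem~\ref{thm:main} is proved in \S\ref{sec:lamp}, which contains the main calculation, and Theorem~\ref{thm:cyl} in \S\ref{sec:cyl}. Some questions are listed in \S\ref{sec:open}. A zero-one law, whose proof follows familiar lines, is left to the appendix.

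\subsection{Basic notations}

Every edge $e$ is given an orientation, from $e^-$ to $e^+$. For a function $f$ on the vertices we write
\[
\nabla_ef=f(e^+)-f(e^-),\qquad \|\nabla f\|_1=\sum_e|\nabla_ef|,\qquad \Delta f(x)=\sum_{y\sim x}\big(f(y)-f(x)\big).
\]
We assume throughout that $1\le a\le2$, and set $b=1/a$ and $\eta=1-b$. Thus $(a-1)/2\le\eta\le a-1$ and $\eta\le\frac12$.

Each step of ORRW has conditional probability bounded away from $0$. Hence the walk a.s.\ leaves every finite set, and if it visits one vertex infinitely often then a.s.\ it does so for all vertices.

\section{Associating ORRW with its local time process}\label{sec:theta}

We begin with a class of graphs that contains both $G_{k,M}$ and the cylinders.

\begin{definition}
A \emph{tube} is a connected graph with an integer \emph{height} $h$ on its vertices such that
\begin{itemize}
\item the heights of neighbors differ by at most $1$;
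\item all the \emph{levels} $L_n=h^{-1}(n)$, $n\in\Z$, have the same finite size $m$;
\item every vertex has exactly $d$ neighbors in the level above it, and $d$ in the level below it.
\end{itemize}
Let $E_n$ be the set of edges between $L_n$ and $L_{n+1}$, and let $w=|E_n|=md$. These edges are called \emph{horizontal}, and are oriented towards $L_{n+1}$.
\end{definition}

We run the walk $X$ in continuous time, from a vertex $o\in L_0$. It crosses a new edge at rate $b$, and a previously crossed edge at rate $1$. Let $\ell_t(x)$ be the time spent at $x$ up to time $t$, let $\sigma_e$ be the time at which $e$ is first crossed, and let $T_n$ be the hitting time of $L_n$. Set
\[
\Theta_e(t)=\ell_{t\wedge\sigma_e}(e^-)-\ell_{t\wedge\sigma_e}(e^+),\qquad
\tau_e=\ell_{\sigma_e}(e^-)+\ell_{\sigma_e}(e^+).
\]
A new edge is crossed at rate $b$ while the walker is at one of its ends. So $\tau_e$ is dominated by an exponential variable of mean $a$, and
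\begin{equation}\label{eq:tau}
|\Theta_e(t)|\le\tau_e,\qquad \E\tau_e\le2,\qquad \E\tau_e^2\le8.
\end{equation}
For the same reason, if $T$ is a stopping time and $T\wedge\sigma_e<\infty$ a.s., then
\begin{equation}\label{eq:cross}
\Pr[\sigma_e\le T,\ X_{\sigma_e}=e^\pm]=b\,\E\,\ell_{T\wedge\sigma_e}(e^\mp).
\end{equation}

When the walker is at $x$, the drift of $f(X_t)$ is $\Delta f(x)$ minus $\eta\sum(f(y)-f(x))$, where the sum is over the uncrossed edges $xy$. Therefore, for every $f$ with bounded gradient,
\begin{equation}\label{eq:mart}
f(X_t)-\int_0^t\Delta f(X_s)\,ds+\eta\sum_e\nabla_ef\cdot\Theta_e(t)\quad\text{is a martingale.}
\end{equation}
This is a form of the martingale used in~\cite{Davis,Sellke}. These facts also hold for a walk restarted at a stopping time, with $\Theta_e=0$ for the edges that have already been crossed.

The drift collected in $E_n$ up to time $T$ is
\[
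\theta_n(T)=-\eta\sum_{e\in E_n}\E\,\Theta_e(T).
\]
To see its role, suppose that $T_N<\infty$ a.s., and let $Z_n$ be the time spent in $L_n$ before $T_N$. This is the Kesten--Kozlov--Spitzer process. For $0\le n<N$, apply~\eqref{eq:mart} to $f=(h-n)_+$, for which $\Delta f=d\,\one_{L_n}$. Monotone convergence and~\eqref{eq:tau} justify stopping at $T_N$, and we obtain
\begin{equation}\label{eq:KKS}
d\,\E Z_n=\sum_{j=n}^{N-1}\big(1-\theta_j(T_N)\big).
\end{equation}
So, read from level $N$ downwards, $Z$ has drift $(1-\theta)/d$. Since $Z$ is nonnegative, $\theta$ cannot exceed $1$ on average. To use this we need to replace $T_N$ by $\infty$, which the next lemma allows. It is proved in the appendix.

\begin{lem}\label{lem:01}
ORRW on $G_{k,M}$ is either transient or recurrent. If it is recurrent, then
\[
\lim_{N\to\infty}\ \sup_{n\ge0}\ \max_{e\in E_n}\Pr[T_{n+N}<\sigma_e]=0.
\]
\end{lem}

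\begin{thm}[Transience criterion]\label{thm:criterion}
If ORRW on $G_{k,M}$ is not transient, then it is recurrent and
\[
\limsup_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\theta_n(\infty)\le1.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:01} the walk is recurrent, so~\eqref{eq:KKS} holds and gives $\sum_{n<N}\theta_n(T_N)\le N$. By~\eqref{eq:tau} and Cauchy--Schwarz,
\[
|\theta_n(\infty)-\theta_n(T_N)|\le w\max_{e\in E_n}\big(8\,\Pr[T_N<\sigma_e]\big)^{1/2}.
\]
The right-hand side is bounded, and by Lemma~\ref{lem:01} it tends to $0$ uniformly as $N-n\to\infty$.
\end{proof}

\subsection{Studying a single edge}

Let $p_t$ be the heat kernel of simple random walk with rate $1$ per edge. Let $\bar p_t(x,y)$ be the average of $p_t(x,\cdot)$ over the level of $y$. Under $p_t$ the height is a simple random walk on $\Z$, so $\bar p_t$ is symmetric. Define
\[
K(x,y)=\int_0^\infty\big(p_t(x,y)-\bar p_t(x,y)\big)\,dt.
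\]

\begin{definition}
A tube is \emph{balanced} if $\sup_x\int_0^\infty\sum_y|p_t(x,y)-\bar p_t(x,y)|\,dt<\infty$, and $K(e^-,e^-)=K(e^+,e^+)$ for every horizontal edge $e$.
\end{definition}

We work on a balanced tube from now on. The kernel $K$ is symmetric, $K(x,\cdot)$ sums to zero on each level, and
\begin{equation}\label{eq:DeltaK}
-\Delta K(x,\cdot)=\one_x-\tfrac1m\one_{L_{h(x)}}.
\end{equation}
Hence $\Gr(x,y)=K(x,y)-|h(x)-h(y)|/(2w)$ satisfies $-\Delta\Gr(x,\cdot)=\one_x$. For $e\in E_n$ let
\begin{equation}\label{eq:phi}
\varphi_e=\Gr(e^+,\cdot)-\Gr(e^-,\cdot)=K(e^+,\cdot)-K(e^-,\cdot)+\tfrac1w\big(\one_{\{h>n\}}-\tfrac12\big).
\end{equation}
This is the potential of a unit current between the ends of $e$. Put
\[
I(e,e')=\nabla_{e'}\varphi_e,\qquad R_e=I(e,e),\qquad
\Lambda=\sup_{e\text{ horizontal}}\ \sum_{e'}|I(e,e')|.
\]
Summation by parts gives $\sum_{e'}I(e,e')^2=R_e$, so $0\le R_e\le1$. Also $\sum_{e'\in E_n}I(e,e')=1$, so $\Lambda\ge1$. Finally, because the tube is balanced,
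\begin{equation}\label{eq:balanced}
\varphi_e(e^\pm)=\pm R_e/2.
\end{equation}

\begin{lem}\label{lem:one}
Let the walk start at $x_0$, possibly with some edges already crossed. Let $e$ be an uncrossed horizontal edge, and let $T$ be a stopping time with $T\wedge\sigma_e<\infty$ a.s. Then
\[
\kappa_e\,\E\Theta_e(T)=\E[\varphi_e(X_T);\,T<\sigma_e]-\varphi_e(x_0)
+\eta\sum_{e'\ne e}I(e,e')\,\E\Theta_{e'}(T\wedge\sigma_e),
\]
where $\kappa_e=1-(1+\eta)R_e/2\in[\frac14,1]$.
\end{lem}

\begin{proof}
Apply~\eqref{eq:mart} to $\varphi_e$. Here $\Delta\varphi_e=\one_{e^-}-\one_{e^+}$, the function $\varphi_e$ is bounded, and its gradient is summable. By~\eqref{eq:tau} we may stop at $T\wedge\sigma_e$, which gives
\[
\E\Theta_e(T)=\E\varphi_e(X_{T\wedge\sigma_e})-\varphi_e(x_0)+\eta\sum_{e'}I(e,e')\,\E\Theta_{e'}(T\wedge\sigma_e).
\]
By~\eqref{eq:cross} and~\eqref{eq:balanced} we have $\E[\varphi_e(X_{\sigma_e});\sigma_e\le T]=\frac12bR_e\,\E\Theta_e(T)$. The term $e'=e$ of the sum equals $\eta R_e\,\E\Theta_e(T)$. Move these two terms to the left.
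\end{proof}

Without~\eqref{eq:balanced} the right-hand side in Lemma~\ref{lem:one} would have a local term that survives at $\eta=0$. Its absence is the reason that $\theta$ has no term of order $\eta w$.

\subsection{A criterion for recurrence}

\begin{thm}\label{thm:rec}
ORRW on a balanced tube is recurrent if $\eta^2w\Lambda\le2^{-10}$.
\end{thm}

\begin{proof}
We compare exit probabilities on a geometric sequence of scales, as in~\cite{DP}. Restart the walk at a stopping time at which its height is $n>0$, and let $T$ be the time at which the height leaves $(0,4n)$. Let $\mathcal E=E_0\cup\dots\cup E_{4n-1}$. By~\eqref{eq:phi},
\[
\sup_x\sum_{e\in\mathcal E}|\varphi_e(x)|\le2n+C_0,\qquad\text{where } C_0=\sup_x\|\nabla K(x,\cdot)\|_1<\infty.
\]
Lemma~\ref{lem:one} and~\eqref{eq:tau} then give
\[
\sum_{e\in\mathcal E}|\E\Theta_e(T)|\le4\big(2(2n+C_0)+4nw\cdot2\eta\Lambda\big).
\]
Now apply~\eqref{eq:mart} to the harmonic function $h$. Our assumption implies $\eta\le\frac1{32}$, and so
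\[
4n\,\Pr[h(X_T)=4n]=\E h(X_T)\le n+16\eta n+8\eta C_0+32\eta^2w\Lambda n\le2n
\]
for all $n\ge n_0$, where $n_0$ does not depend on the past. Thus, with conditional probability at least $\frac12$, the walk reaches $L_0$ before its height is multiplied by $4$. Iterating, it a.s.\ returns to $L_0$ from every height $n\ge n_0$. The same argument applies to negative heights. Hence some finite set is visited infinitely often, and the walk is recurrent.
\end{proof}

\section{Application: the lamplighter case}\label{sec:lamp}

The graph $G_{k,M}$ is a tube with $h(\om,n)=n$, $m=M^k$, $d=M$ and $w=M^{k+1}$. In this section $k\ge15$ is fixed and $M$ is large. All constants, including those in $O(\cdot)$, depend only on $k$.

\begin{prop}\label{prop:parameters}
There is $c_1>0$ such that the following holds for all large $M$.
\begin{enumerate}
\item The tube $G_{k,M}$ is balanced, and $\Lambda=O(1)$.
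\item If $\eta\le c_1M^{-5}$ and ORRW is recurrent, then for all $n>3k$,
\[
\theta_n(\infty)\ge c_1\eta^2M^{k-4}-2\eta.
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Proposition~\ref{prop:parameters}]
The first item follows from Theorem~\ref{thm:rec}. For the second, suppose that the walk is not transient. By Theorem~\ref{thm:criterion} it is recurrent. Since $\eta\ge\frac12CM^{-(k-4)/2}$, the proposition gives $\theta_n(\infty)\ge\frac14c_1C^2-1$ for all $n>3k$. For large $C$ this contradicts Theorem~\ref{thm:criterion}.
\end{proof}

The rest of this section proves Proposition~\ref{prop:parameters}.

\subsection{Calculating \texorpdfstring{$K$}{K}}

Fix $n$ and the values of all lamps other than lamp $n$. The $2M$ vertices of $L_{n-1}\cup L_n$ with these values form a \emph{block}. Those in $L_n$ are its \emph{hubs}, and those in $L_{n-1}$ are its \emph{tips}. The hubs form a clique, each tip is joined to each hub, and no two tips are joined. Every edge lies in exactly one block. Every vertex is a hub of one block and a tip of one other block.

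By transitivity $K(x,x)$ does not depend on $x$. We denote it by $g$.

\begin{lem}\label{lem:K}
The tube $G_{k,M}$ is balanced, and the following hold.
\begin{enumerate}
\item $\sum_y|K(x,y)|=O(M^{-1})$ and $\|\nabla K(x,\cdot)\|_1=O(1)$.
\item $K(x,y)=0$ if $|h(x)-h(y)|\ge k$.
\item $g=\frac1{3M}+O(M^{-2})$, and $K(x,y)=O(M^{-2})$ for $x\ne y$.
\item If $x\ne y$ lie in a common block then $K(x,y)\ge cM^{-2}$. If they lie in no common block then $K(x,y)=O(M^{-3})$.
\end{enumerate}
\end{lem}

\begin{proof}
Simple random walk at height $n$ makes three kinds of moves, each at rate $M$. It goes up and resamples lamp $n+1$, it goes down and resamples lamp $n$, or it stays at its height and resamples lamp $n$. Resampling is uniform in $\Z/M$.

Start the walk at $x$. Let $H_t$ be its height, let $S_t$ be the set of lamps resampled by time $t$, and let $\zeta$ be the first time that $|S_t|=k$. The law of $M\zeta$ does not depend on $M$, and it has finite mean. Given the kinds and times of the moves, the lamps in $S_t$ are independent and uniform. After time $\zeta$ the walk is therefore uniform on its level. This gives $\sum_y|p_t(x,y)-\bar p_t(x,y)|\le2\Pr[\zeta>t]$. So the tube is balanced and, since the degree is $3M-1$, the first item follows. It also gives
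\[
K(x,y)=\E\int_0^\zeta\one_{\{H_t=h(y)\}}\Big(M^{-|S_t|}\one_{\{\text{the lamps of $x,y$ agree outside }S_t\}}-M^{-k}\Big)dt.
\]

Changing the height by $k$ resamples all the lamps, which proves the second item. The times at which $|S_t|\ge j$ contribute $O(M^{-j-1})$ to the integral, and the term $M^{-k}$ contributes $O(M^{-k-1})$. The times at which $S_t=\emptyset$ contribute $\frac1{3M}$ if $y=x$, and nothing otherwise. This proves the third item.

While $|S_t|=1$ the walk stays in one block containing $x$, which gives the upper bound in the last item. For the lower bound, the walk can reach the height of $y$ in one or two moves that resample only the lamp of the common block. So the expected time spent at this height, with $S_t$ consisting of that lamp, is at least $c/M$.
\end{proof}

Together with~\eqref{eq:phi}, the lemma proves the first item of Proposition~\ref{prop:parameters}.

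\subsection{Calculating the law of two edges}

For an edge $e$ define the functions
\[
\bar K_e=\tfrac12\big(K(e^+,\cdot)+K(e^-,\cdot)\big),\qquad \hat K_e=K(e^+,\cdot)-K(e^-,\cdot).
\]
To a pair of edges $e,e'$ we attach the numbers
\begin{align*}
r&=g-K(e^-,e^+), & Y&=\nabla_{e'}\hat K_e=\nabla_e\hat K_{e'},\\
r'&=g-K(e'^-,e'^+), & B&=\tfrac12\big(\bar K_e(e'^-)+\bar K_e(e'^+)\big),\\
A&=\nabla_{e'}\bar K_e, & A'&=\nabla_e\bar K_{e'}=\tfrac12\big(\hat K_e(e'^-)+\hat K_e(e'^+)\big).
\end{align*}
They are all $O(M^{-1})$. For fixed $e$, Lemma~\ref{lem:K} gives
\begin{equation}\label{eq:l1}
\sum_{e'}\big(|Y|+|A|\big)=O(1).
\end{equation}

Consider the following linear system in the unknowns $P,W,W'$, where $P'=1-P$.
\begin{equation}\label{eq:system}
\begin{aligned}
(1-r)W&=P'A'+\tfrac12YW',\\
(1-r')W'&=PA+\tfrac12YW,\\
P(1-r+2g-2B)+AW'&=P'(1-r'+2g-2B)+A'W.
\end{aligned}
\end{equation}
When all the coefficients vanish it reads $W=W'=0$, $2P=1$. So for small coefficients its matrix has a bounded inverse, and its solution is analytic in $(g,r,r',Y,A,A',B)$. Write $\mathcal W=\mathcal W(e,e')$ for the value of $W'$ in this solution. The first two equations give
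\begin{equation}\label{eq:W}
\mathcal W=\frac{(1-r)PA+\frac12P'YA'}{(1-r)(1-r')-\frac14Y^2}.
\end{equation}

\begin{lem}\label{lem:two}
Suppose that ORRW is recurrent. Let $e\in E_n$ with $n>3k$, and let $e'\ne e$ satisfy $I(e,e')\ne0$ or $Y\neq0$. Then
\[
\E\Theta_{e'}(\sigma_e)=\mathcal W(e,e')+O(\eta+1/w).
\]
\end{lem}

\begin{proof}
Write $\xi=\eta+1/w$ and $\sigma=\sigma_e\wedge\sigma_{e'}$. For an endpoint $z$ of $e$ or $e'$ let $u(z)=\E\ell_\sigma(z)\le2$. By Lemma~\ref{lem:K}, the heights of these endpoints are within $k+1$ of $n$, and $K(z,o)=0$.

For two such endpoints $z,z'$ let $f=\Gr(z,\cdot)-\Gr(z',\cdot)$. Then $\|\nabla f\|_1=O(1)$, and $f$ differs from $K(z,\cdot)-K(z',\cdot)$ by $O(1/w)$ uniformly. Stopping~\eqref{eq:mart} at $\sigma$ and using~\eqref{eq:tau} gives
\begin{equation}\label{eq:const}
u(z)+\E K(z,X_\sigma)=u(z')+\E K(z',X_\sigma)+O(\xi).
\end{equation}

Now put $P=\Pr[\sigma_e<\sigma_{e'}]$, $W=u(e^-)-u(e^+)$ and $W'=u(e'^-)-u(e'^+)$. Note that $W'=\E\Theta_{e'}(\sigma_e)$. By~\eqref{eq:cross} we have $P=b(u(e^-)+u(e^+))$, and the walk crosses $e$ first and lands at $e^\pm$ with probability $\frac12(P\pm bW)$. The same holds for $e'$, with $P'$ and $W'$. Since $b=1-\eta$, equation~\eqref{eq:const} says that the function
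\[
u+P\bar K_e+\tfrac12W\hat K_e+P'\bar K_{e'}+\tfrac12W'\hat K_{e'}
\]
is constant on the endpoints of $e$ and $e'$, up to $O(\xi)$.

We have $\nabla_e\bar K_e=0$ and $\nabla_e\hat K_e=2r$. The averages of $\bar K_e$, $\hat K_e$, $\bar K_{e'}$, $\hat K_{e'}$ over the two ends of $e$ are $g-r/2$, $0$, $B$, $A$ respectively. The corresponding statements hold for $e'$. Taking the gradient of the function above along $e$ and along $e'$ gives the first two equations of~\eqref{eq:system}, up to $O(\xi)$. Comparing its averages over $e$ and over $e'$ gives the third, up to $O(\xi)$. The matrix has a bounded inverse, so the lemma follows.
\end{proof}

Next we split $\mathcal W$ into two terms that will cancel exactly or almost exactly, and a remainder. Let
\[
P_0=\frac{1-r'+2g}{2-r-r'+4g},\qquad \alpha=\frac{P_0}{1-r'},\qquad \beta=\frac1{4(1-r)^2},
\]
and define $F$ by
\begin{equation}\label{eq:F}
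\mathcal W=\alpha A+\beta YA'+F.
\end{equation}

\begin{claim}\label{claim:F}
Regard $g,r,r',Y,A,A',B$ as independent small variables. Let $\delta$ be the largest of $|Y|,|A|,|A'|,|B|,|r-r'|$, and let $\eps=\max(\delta,|g|,|r|,|r'|)$. Then
\[
F=A\Big(\frac{B(r-r')}2+\frac{A'^2-A^2}4+\frac{Y^2}8\Big)+\frac38(r'-r)YA'+O(\eps\delta^3).
\]
\end{claim}

\begin{proof}
The third equation of~\eqref{eq:system} can be written as
\[
(2-r-r'+4g)(P-P_0)=2B(2P-1)+A'W-AW'.
\]
We have $2P_0-1=\frac12(r-r')+O(\eps\delta)$, and $W,W'=O(\delta)$ by the first two equations. Hence $2P-1=O(\delta)$, and then $P-P_0=O(\delta^2)$. It follows that
\[
2P-1=\tfrac12(r-r')+O(\eps\delta),\quad W=\tfrac12A'+O(\eps\delta),\quad W'=\tfrac12A+O(\eps\delta).
\]
Substituting these back,
\[
P-P_0=\tfrac12B(r-r')+\tfrac14(A'^2-A^2)+O(\eps\delta^2).
\]
By~\eqref{eq:W},
\[
\mathcal W=\frac{PA}{1-r'}+\frac{AY^2}8+\frac{P'YA'}{2(1-r)(1-r')}+O(\eps\delta^3).
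\]
Finally,
\[
\frac{P'}{2(1-r)(1-r')}-\beta=\tfrac14\big((2P'-1)+(r'-r)\big)+O(\eps\delta)=\tfrac38(r'-r)+O(\eps\delta).
\]
The claim follows from the last three displays.
\end{proof}

\subsection{Calculating \texorpdfstring{$\theta$}{theta}}

The sign of $\theta$ is determined by the following lemma.

\begin{lem}\label{lem:sum}
For every horizontal edge $e$ we have $\sum_{e'\ne e}Y\mathcal W\le-cM^{-5}$.
\end{lem}

\begin{proof}
We use the decomposition~\eqref{eq:F}. All the sums below are finite, by Lemma~\ref{lem:K}.

\textbf{Step 1: the first two terms.} For $e'=e$ we have $A=A'=0$, so we may include this edge in both sums. First,
\[
\sum_{e'}\alpha YA=\frac12\sum_{e'}\alpha\Big[\big(\nabla_{e'}K(e^+,\cdot)\big)^2-\big(\nabla_{e'}K(e^-,\cdot)\big)^2\Big]=0.
\]
Indeed, $\alpha$ depends on $e'$ only through $r'$, and the group element taking $e^-$ to $e^+$ preserves $K$. Second, $YA'=\frac12\nabla_{e'}(\hat K_e^2)$. Summing by parts and using~\eqref{eq:DeltaK},
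\[
\sum_{e'}Y^2A'=\frac12\sum_v\hat K_e(v)^2\,(-\Delta\hat K_e)(v)
=\frac12\big(\hat K_e(e^+)^2-\hat K_e(e^-)^2\big)+O(1/m).
\]
This is $O(M^{-k})$, since $\hat K_e(e^\pm)=\pm r$. As $\beta$ does not depend on $e'$, it remains to estimate $\sum_{e'\ne e}YF$.

\textbf{Step 2: disjoint edges.} If $e'$ shares no endpoint with $e$, then $\delta=O(M^{-2})$ by Lemma~\ref{lem:K}. So $F=O(M^{-6})$ by Claim~\ref{claim:F}. By~\eqref{eq:l1}, these edges contribute $O(M^{-6})$ in total.

\textbf{Step 3: one adjacent edge.} The product $YF$ is unchanged when $e'$ is reversed, and changes sign when $e$ is reversed. So consider $e=(s,p)$ and $e'=(s,v)$, both oriented away from their common endpoint $s$. Put
\[
x=K(s,p),\qquad y=K(s,v),\qquad z=K(p,v).
\]
These three numbers are $O(M^{-2})$, and
\begin{align*}
r&=g-x,& Y&=g-x-y+z,& A&=-\tfrac12(g+x-y-z),\\
r'&=g-y,& B&=\tfrac14(g+x+y+z),& A'&=-\tfrac12(g-x+y-z).
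\end{align*}
Thus $YF=\Phi(g,x,y,z)$ for one fixed function $\Phi$, analytic near $0$. By Claim~\ref{claim:F} its Taylor series starts in degree $4$. At $x=0$, writing $t=g-y$, the part of degree $4$ is the sum of the four terms in the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|c}
\text{term}&\text{value at }x=0&\text{coefficient of }g^2yz\\\hline
\frac12YAB(r-r')&-\frac1{16}(t^2-z^2)(g+y+z)\,y&-\frac1{16}\\
\frac14YA(A'^2-A^2)&-\frac18(t^2-z^2)(g-z)\,y&\frac2{16}\\
\frac18Y^3A&-\frac1{16}(t^4+2t^3z-2tz^3-z^4)&\frac6{16}\\
\frac38(r'-r)Y^2A'&\frac3{16}(t+z)^2(g+y-z)\,y&\frac3{16}
\end{array}
\]
The coefficients add up to $\frac58$, and none of the four terms contains $g^2z^2$.

Now expand $\Phi$ to second order in $(y,z)$. At the point $(g,x,0,0)$ we have $\partial_y\partial_z\Phi=\frac58g^2+O(M^{-3})$ and $\partial_z^2\Phi=O(M^{-3})$. The third derivatives are $O(M^{-1})$ in the relevant range. Therefore
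\begin{equation}\label{eq:Phi}
\Phi(g,x,y,z)=\Phi(g,x,y,0)+z\,\partial_z\Phi(g,x,0,0)+\tfrac58g^2yz+O(M^{-7}).
\end{equation}

\textbf{Step 4: all adjacent edges.} We must sum~\eqref{eq:Phi} over the neighbors $v\ne p$ of $s$ for $(s,p)=(e^-,e^+)$, and subtract the same sum for $(s,p)=(e^+,e^-)$. The value of $x$ is the same in both sums.

The first term of~\eqref{eq:Phi} cancels, because by transitivity the multiset $\{K(s,v):v\sim s\}$ does not depend on $s$. The second term cancels as well, because~\eqref{eq:DeltaK} gives
\[
\sum_{v\sim s,\,v\ne p}K(p,v)=(3M-1)x-g
\]
in both cases. There are $O(M)$ error terms. Combining this with Steps 1 and 2,
\[
\sum_{e'\ne e}Y\mathcal W=\tfrac58g^2J+O(M^{-6}),
\]
where
\[
J=\sum_{v\sim e^-,\,v\ne e^+}K(e^-,v)K(v,e^+)-\sum_{v\sim e^+,\,v\ne e^-}K(e^-,v)K(v,e^+).
\]

Consider the block of $e$, in which $e^-$ is a tip and $e^+$ is a hub. There are three kinds of vertices $v$.
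\begin{itemize}
\item The other hubs of the block appear in both sums, and cancel.
\item The other $M-1$ tips appear only in the second sum. By Lemma~\ref{lem:K}, each contributes at least $cM^{-4}$ to it.
\item A neighbor of one end of $e$ that lies outside the block shares no block with the other end. By Lemma~\ref{lem:K} it contributes $O(M^{-5})$, and there are $O(M)$ such vertices.
\end{itemize}
Hence $J\le-cM^{-3}$. Since $g\ge\frac1{4M}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parameters}]
Only the second item is left. Let $e\in E_n$ with $n>3k$. The walk is recurrent, so Lemma~\ref{lem:one} applies with $T=\infty$. By~\eqref{eq:phi} and Lemma~\ref{lem:K} we have $\varphi_e(o)=-1/(2w)$. Together with Lemma~\ref{lem:two} and $\Lambda=O(1)$, this gives
\[
\kappa_e\,\E\Theta_e(\infty)=\frac1{2w}+\eta\Big(\sum_{e'\ne e}I(e,e')\mathcal W(e,e')+O(\eta+1/w)\Big).
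\]
By~\eqref{eq:phi} we have $I(e,e')=Y+\frac1w\one_{\{e'\in E_n\}}$. By~\eqref{eq:W} and~\eqref{eq:l1} we have $\sum_{e'\neq e}|\mathcal W|=O(1)$. So $I$ may be replaced by $Y$ at a cost of $O(1/w)$.

By Lemma~\ref{lem:sum}, the expression in parentheses is at most $-cM^{-5}+O(\eta+M^{-k-1})$. This is at most $-c_1M^{-5}$ if $c_1$ is small, $\eta\le c_1M^{-5}$ and $M$ is large. Since $\frac14\le\kappa_e\le1$,
\[
\E\Theta_e(\infty)\le\frac2w-c_1\eta M^{-5}.
\]
Multiply by $-\eta$ and sum over the $w=M^{k+1}$ edges of $E_n$.
\end{proof}

\begin{rem}
In terms of $w$, Theorem~\ref{thm:main} places a transition from recurrence to transience between $a-1=cw^{-1/2}$ and $a-1=Cw^{-1/2+5/(2k+2)}$. Since $k$ is arbitrary and $\Lambda=O(1)$, the factor $w$ in Theorem~\ref{thm:rec} cannot be replaced by a smaller power of $w$, even for Cayley graphs.
\end{rem}

\section{More applications: cylinders}\label{sec:cyl}

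The cylinder $\Z\times\Gamma$ is a tube with $d=1$ and $w=m=|\Gamma|$. Theorem~\ref{thm:cyl} is immediate from Theorem~\ref{thm:rec} and the next lemma. For general graphs, polylogarithmic bounds on the average length of electrical flows were proved by Schild, Rao and Srivastava~\cite{SRS}. For a product, the standard comparison between gradient and entropy gives what we need directly.

\begin{lem}
If $\Gamma$ is connected, with $m\ge2$ vertices and maximal degree $D$, then $\Z\times\Gamma$ is balanced and $\Lambda\le C\sqrt D\log m$, where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Let $\pi_t$ be the heat kernel of $\Z$, and let $q_t$ be that of $\Gamma$ from a fixed vertex $v_0$. Then
\[
(p_t-\bar p_t)\big((i,v_0),(j,v)\big)=\pi_t(j-i)\big(q_t(v)-\tfrac1m\big).
\]
The spectral gap of $\Gamma$ is at least $m^{-2}$, so $\|q_t-\frac1m\|_1\le\sqrt m\,e^{-t/m^2}$. Together with invariance under the shift, this shows that the tube is balanced.

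The first and second differences of $\pi_t$ have $\ell^1$ norms at most $C(1+t)^{-1/2}$ and $C(1+t)^{-1}$ respectively. Let $e$ be a horizontal edge in $\Z\times\{v_0\}$. Treating horizontal and vertical edges $e'$ separately in~\eqref{eq:phi}, we get
\[
\sum_{e'}|I(e,e')|\le1+C\int_0^\infty\Big(\frac{\|q_t-\frac1m\|_1}{1+t}+\frac{\|\nabla q_t\|_1}{\sqrt{1+t}}\Big)dt.
\]
The times $t\ge m^3$ contribute $O(1)$, by the spectral gap. On $[0,m^3]$ the first term contributes $O(\log m)$.

For the second term let $H(t)=-\sum_vq_t(v)\log q_t(v)$, which lies in $[0,\log m]$. We use Cauchy--Schwarz and the inequality $(x-y)(\log x-\log y)\ge2(x-y)^2/(x+y)$. Summing over the edges $vv'$ of $\Gamma$,
\[
\|\nabla q_t\|_1^2\le D\sum_{vv'}\frac{(q_t(v)-q_t(v'))^2}{q_t(v)+q_t(v')}\le\frac D2H'(t).
\]
By Cauchy--Schwarz again,
\[
\int_0^{m^3}\frac{\|\nabla q_t\|_1}{\sqrt{1+t}}\,dt\le\Big(\log(1+m^3)\cdot\frac D2\log m\Big)^{1/2}\le C\sqrt D\log m.\qedhere
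\]
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Is there, for every $a>1$, a recurrent Cayley graph on which ORRW is transient? Is there one of quadratic growth?
\item In the transient range of Theorem~\ref{thm:main}, does the walk have positive speed?
\item Is ORRW recurrent on $\Z\times\Gamma$ for all $a$ and all $\Gamma$? By Corollary~\ref{cor:main}, a proof cannot rest on homogeneity and linear growth alone.
\end{enumerate}

\appendix

\section{The zero-one law}

We prove Lemma~\ref{lem:01}. The argument is a path surgery of the kind used in~\cite{SZ,Zerner06}.

Let $e$ be a horizontal edge, and start ORRW at $e^+$ with $e$ as the only crossed edge. Let $\gamma_e^+$ be the probability that it never goes below the level of $e^+$. Define $\gamma^-_e$ in the same way, starting at $e^-$ and never going above its level. These numbers are invariant under the group, so they take finitely many values.

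\subsection*{The case where \texorpdfstring{$\min_e\gamma_e^+>0$ or $\min_e\gamma_e^->0$}{escape is possible}}
Suppose that the first holds; the second is treated in the same way. At time $T_n$, $n\ge1$, the only crossed edge that meets $\{h\ge n\}$ is the one just used. So, given the past at that time, the walk never returns to $o$ with probability at least $\min_e\gamma_e^+$. By L\'evy's zero-one law, on the event that all the $T_n$ are finite, $o$ is a.s.\ visited finitely often. But if some vertex is visited infinitely often then a.s.\ all vertices are, and in particular all the $T_n$ are finite. Hence the walk is transient.

\subsection*{The case where both minima vanish}
Each step of the walk has conditional probability at least $\rho=1/(3aM)$. A path of $k$ upward steps can set all the lamps to any desired values. So every vertex of $L_{n-k}$ is joined to every vertex of $L_n$ by $k$ upward steps. Consequently, any two vertices of $L_n$ are joined by $2k$ steps inside $L_{n-k}\cup\dots\cup L_n$.

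Fix $n\ge0$ and $N\ge2$. An \emph{excursion} is a piece of the path that begins with a step from $L_n$ into $\{h>n\}$, and ends on first reaching $L_n$ or $L_{n+N}$. Let $B_{n,N,j}$ be the event that $T_{n+N}<\infty$ and at most $j$ excursions begin before $T_{n+N}$. We claim that for every $j$,
\begin{equation}\label{eq:B}
\lim_{N\to\infty}\ \sup_{n\ge0}\ \Pr[B_{n,N,j}]=0.
\end{equation}

Consider a sequence $\mathbf s$ of at most $j$ excursions, of which the last, and only the last, ends in $L_{n+N}$. The edges that meet $\{h>n\}$ are crossed only during excursions. Hence the conditional probability of each step taken from $\{h>n\}$ is determined by $\mathbf s$. Let $\Pi(\mathbf s)$ be the product of these probabilities. Conditioning successively on the past at the start of each excursion, we see that
\[
\Pr[B_{n,N,j}]\le\sum_{\mathbf s}\Pi(\mathbf s).
\]

Choose $f\in E_{n-k-1}$ with $\gamma_f^+=0$, and consider the walk that defines $\gamma_f^+$. It can perform the excursions of $\mathbf s$ without going below $L_{n-k}$, by following a prescribed path of at most $2k$ steps before each of them. The probability of doing so is at least $\rho^{(2k+1)j}\Pi(\mathbf s)$, and these events are disjoint for different $\mathbf s$. Therefore $\rho^{(2k+1)j}\sum_{\mathbf s}\Pi(\mathbf s)$ is at most the probability that this walk climbs $N+k$ levels before going below its starting level. We may take the edges $f$ for different $n$ to be translates of each other. Then this probability does not depend on $n$, and its limit as $N\to\infty$ is at most $\gamma_f^+=0$. This proves~\eqref{eq:B}.

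If $h(X_t)\to+\infty$, then for some $j$ the events $B_{0,N,j}$ occur for all $N$. By~\eqref{eq:B} this has probability $0$. The same argument, with the directions exchanged, rules out $h(X_t)\to-\infty$. So a.s.\ some level is visited infinitely often, and the walk is recurrent.

Finally, let $e\in E_n$. Whenever the walk is in $L_n$, its next entry into $\{h>n\}$ uses $e$ with conditional probability at least $\rho^{2k+1}$. Hence
\[
\Pr[T_{n+N}<\sigma_e]\le\big(1-\rho^{2k+1}\big)^j+\Pr[B_{n,N,j}].
\]
Letting $N\to\infty$ and then $j\to\infty$ completes the proof of Lemma~\ref{lem:01}.\qed

\end{document}
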